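# The Action of Bertini Involutions on a Rational Plane Sextic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the blowing-up of the plane at the ten nodes of a generic rational sextic, and let $C$ be the proper transform of the sextic. Coble asked in 1919 whether $\operatorname{Aut}S$ acts faithfully on $C$. We prove faithfulness for the group generated by the Bertini involutions of any four nodes, which we identify with a Bianchi group of level two. We extend this to a group generated by ten Bertini involutions, and to the stabilizer of a sublattice of rank four in $\operatorname{Pic}S$. The question for the whole of $\operatorname{Aut}S$ is not settled here.

## Introduction

Let $B\subset\mathbf P^2$ be an irreducible sextic over $\mathbf C$ with ten ordinary nodes $p_1,\dots,p_{10}$. Let $S$ be the blowing-up of these nodes, with exceptional curves $E_i$. The proper transform $C\cong\mathbf P^1$ of $B$ is the only member of $|-2K_S|$, so there is a restriction homomorphism
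$$\rho:\operatorname{Aut}S\longrightarrow\operatorname{Aut}C=PGL_2(\mathbf C).$$
We call $B$ *generic* if it has a parametrization $f:\mathbf P^1\to\mathbf P^2$ by three sextic forms whose 20 ratios of coefficients are algebraically independent over $\mathbf Q$. A very general rational sextic is generic. In that case $\operatorname{Aut}S$ is the congruence subgroup of level two in the Weyl group $W(E_{10})$ [Co1, CaD].

Coble's question [Co1, p. 245] is whether $\rho$ is then injective. Equivalently, is the identity the only Cremona transformation fixing a general point of $B$?

For $i\ne j$, the Bertini involution of the eight nodes other than $p_i,p_j$ lifts to an automorphism $\beta_{ij}=\beta_{ji}$ of $S$ (Lemma 3.1). Pompilj [Po] claimed that a certain transformation, which is a product of $\beta_{12},\beta_{13},\beta_{23}$, is a non-trivial element of $\operatorname{Ker}\rho$. Coble [Co2] showed that it does not lie in the kernel; see [Pi] for a recent study of this transformation. Oguiso and Yu [OY] proved that $\operatorname{Ker}\rho$, if non-trivial, contains an element of positive entropy. Allcock and Dolgachev [AD] proved injectivity for one special Coble surface, of Hessian type, whose automorphism group is virtually free.

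Our results are Theorems 1 and 3 and Corollary 2. The nodes may be numbered in any order. Put $\omega=e^{2\pi i/3}$ and
$$\Lambda:=\operatorname{Ker}\bigl(PGL_2(\mathbf Z[\omega])\to PGL_2(\mathbf Z[\omega]/2)\bigr).$$

**Theorem 1.** *Let $B$ be generic, and put*
$$G:=\langle\beta_{ij}\mid 1\le i<j\le4\rangle,\qquad H:=\langle G,\beta_{15},\beta_{16},\beta_{17},\beta_{18}\rangle .$$

(1) *$G$ is isomorphic to $\Lambda$.*

(2) *$H$ is the amalgam of $G$ and $\langle\beta_{12},\dots,\beta_{18}\rangle\cong\mathbf Z^6\rtimes\mathbf Z/2$ over $\langle\beta_{12},\beta_{13},\beta_{14}\rangle\cong\mathbf Z^2\rtimes\mathbf Z/2$.*

(3) *$\rho$ is injective on $H$.*

In particular, Pompilj's construction cannot be repaired by choosing another word in the same involutions.

**Corollary 2.** *Let $B$ be generic. Then $\beta_{12},\beta_{13},\beta_{23}$ generate the free product $\mathbf Z/2*\mathbf Z/2*\mathbf Z/2$, and this group acts faithfully on $C$.*

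The next result does not refer to generators.

**Theorem 3.** *Let $B$ be generic, and let $L\subset\operatorname{Pic}S\otimes\mathbf Q$ be the span of the four classes $E_i-K_S$ $(1\le i\le4)$. An automorphism of $S$ which preserves $L$ and fixes $C$ pointwise is the identity.*

**Remark 4.** (1) These results fall short of a full answer to Coble's question. We do not know whether $\rho$ is injective even on the group generated by the $\beta_{ij}$ for five nodes. Our proof specializes $\rho|_G$ to a discrete faithful representation. The group of five nodes contains $\mathbf Z^3$, so it has no such representation in $PGL_2(\mathbf C)$.

(2) The group $H$ uses all nine moduli of $B$. Five of them are the moduli of four pairs of points on $C$, and each of the four further involutions accounts for one more (Lemma 4.4).

The paper is arranged as follows. In §1 we attach a group of involutions of $\mathbf P^1$ to four pairs of points. In §2 we determine this group for generic pairs, by letting the pairs collapse to the vertices of a regular ideal tetrahedron. In §3 we identify these involutions with the $\rho(\beta_{ij})$. In §4 we show, by means of a rational elliptic fibration, that the nodes of a generic sextic give independent parameters. The theorems are proved in §5.

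## §1. Preliminaries

We regard an effective divisor of degree two on $\mathbf P^1$ as a binary quadratic form up to scalars, that is, as a point of a projective plane. To $q=aX^2+2bXY+cY^2$ we attach the traceless matrix
$$M_q=\begin{pmatrix}b&c\\-a&-b\end{pmatrix}.$$
Its eigenlines are the zeros of $q$.

**Lemma 1.1.** *Let $q,q'$ have no common zero.*

(1) *The matrix $M_qM_{q'}-M_{q'}M_q$ defines an involution $s(q,q')\in PGL_2(\mathbf C)$.*

(2) *$s(q,q')$ interchanges the zeros of $q$ if they are distinct, and fixes the zero of $q$ if it is double. The same holds for $q'$. If the four zeros are distinct, no other projective transformation has this property.*

(3) *If $q$ has no common zero with $q',q'',q'''$, then $s(q,q')s(q,q'')s(q,q''')$ is an involution.*

*Proof.* The commutator of two $2\times2$ matrices is traceless, and it is singular only if they have a common eigenvector. This gives (1).

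Since $M_q^2$ is a scalar, the commutator anticommutes with $M_q$. So it takes the eigenline of $M_q$ with eigenvalue $\lambda$ to the eigenline with eigenvalue $-\lambda$. This gives (2), because a projective transformation is determined by its values at three points.

The product $N$ of the three commutators in (3) also anticommutes with $M_q$. If $M_q$ is invertible, then $N$ is conjugate to $-N$, so it is traceless. By continuity $N$ is traceless in all cases. Lemma 1.1 follows.

**Definition 1.2.** Let $\widehat H$ be the group with ten generators
$$s_{ij}=s_{ji}\quad(1\le i<j\le4),\qquad s_{15},s_{16},s_{17},s_{18},$$
and with relations
$$s_{ij}^2=1,\qquad(s_{ij}s_{ik}s_{il})^2=1.\tag{1.2.1}$$
The second relation is imposed for any three distinct generators having a common index.

Let $\widehat G$, $Q$ and $P$ be the groups defined in the same way by the generators $s_{ij}$ $(i,j\le4)$, by $s_{12},\dots,s_{18}$, and by $s_{12},s_{13},s_{14}$, respectively. Thus $\widehat H$ is the push-out of $\widehat G\leftarrow P\to Q$.

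**Lemma 1.3.** *Put $t_j=s_{1j}s_{12}$ for $3\le j\le8$. Then $Q=\mathbf Z^6\rtimes\langle s_{12}\rangle$, where the $t_j$ form a basis of $\mathbf Z^6$ and $s_{12}$ acts as $-1$. Likewise $P=\mathbf Z^2\rtimes\langle s_{12}\rangle$, with basis $t_3,t_4$.*

*Proof.* The element $s_{12}$ inverts each $t_j$. By (1.2.1),
$$t_jt_k=(s_{1j}s_{12}s_{1k})s_{12}=(s_{1k}s_{12}s_{1j})s_{12}=t_kt_j .$$
Conversely, (1.2.1) holds in the semidirect product, since every element outside $\mathbf Z^6$ is an involution. The same argument applies to $P$, and Lemma 1.3 follows.

**Definition 1.4.** Let $U\subset(\mathbf P^2)^4$ be the open set of quadruples $u=(q_1,\dots,q_4)$ of pairwise coprime forms. By Lemma 1.1, the rule $s_{ij}\mapsto s(q_i,q_j)$ defines a homomorphism
$$\rho_u:\widehat G\longrightarrow PGL_2(\mathbf C).$$
For each $g\in\widehat G$, the map $u\mapsto\rho_u(g)$ is a morphism defined over $\mathbf Q$.

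## §2. The regular ideal tetrahedron

Let $T_0$ be the regular ideal tetrahedron in hyperbolic 3-space $\mathbf H^3$ with vertices
$$z_1=\infty,\quad z_2=0,\quad z_3=1,\quad z_4=-\omega^2 .$$
We use the following standard facts (see [Ht]). Repeated reflection of $T_0$ in its faces gives a tessellation of $\mathbf H^3$ with six tetrahedra around each edge. The group of orientation-preserving symmetries of this tessellation is $PGL_2(\mathbf Z[\omega])$. It is transitive on the tetrahedra, and the stabilizer of $T_0$ is the alternating group $A_4$.

The orbifold $\mathbf H^3/\Lambda$ is well known: it is the boundary of a 4-simplex with its vertices removed and with cone angle $\pi$ along its edges. We derive the presentation that we need.

**Lemma 2.1.** (1) *There is an isomorphism $\widehat G\to\Lambda$ sending $s_{ij}$ to the half-turn about the edge $z_iz_j$.*

(2) *The map $P\to\widehat G$ is injective, and its image corresponds to the stabilizer of $z_1$ in $\Lambda$.*

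*Proof.* Colour each vertex of the tessellation by its reduction in $\mathbf P^1(\mathbf F_4)$. The vertices $z_1,\dots,z_4$ have four distinct colours. Call them $1,\dots,4$, and call the fifth colour $0$. Every tetrahedron then has four distinct colours, and we call the missing one its *type*.

The group $PGL_2(\mathbf Z[\omega])$ maps onto $PGL_2(\mathbf F_4)=A_5$. The stabilizer of $T_0$ maps isomorphically onto the stabilizer of the colour $0$. So $\Lambda$ acts simply transitively on the tetrahedra of each type.

The neighbour of $T_0$ across the face $z_1z_2z_3$ has fourth vertex $-\omega$, which has colour $0$. By symmetry, crossing the face opposite to the vertex of colour $k$ always leads to a tetrahedron of type $k$. Hence the type defines a Galois covering, with group $\Lambda$, from the dual graph of the tessellation to the complete graph $K_5$ on the five colours.

The fundamental group of the dual graph is normally generated by the hexagons around the edges, because $\mathbf H^3$ is simply connected. The hexagon around an edge with end colours $i,j$ runs twice around the triangle of $K_5$ on the other three colours. Therefore $\Lambda$ is the quotient of $\pi_1(K_5,0)$ by the squares of the ten triangles.

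The group $\pi_1(K_5,0)$ is free on the six loops $\ell_{kl}=(0,k,l,0)$ with $1\le k<l\le4$, where we put $\ell_{lk}=\ell_{kl}^{-1}$. The relations just found are
$$\ell_{kl}^2=1,\qquad(\ell_{kl}\ell_{lm}\ell_{mk})^2=1 .$$
These become (1.2.1) when we write $s_{ij}$ for $\ell_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. The element $\ell_{kl}$ preserves colours and moves $T_0$ three steps around the edge $z_iz_j$. So it is the half-turn about this edge. This gives (1).

The tetrahedra with vertex $z_1$ form a connected subgraph of the dual graph, and none of them has type $1$. So an element of $\Lambda$ fixing $z_1$ is represented by a loop in $K_5$ which avoids $1$. It is therefore a word in $\ell_{34},\ell_{24},\ell_{23}$, that is, in $s_{12},s_{13},s_{14}$. These three elements do fix $z_1$, and act by $z\mapsto2z_j-z$. Thus $t_3$ and $t_4$ act as the translations by $2$ and $-2\omega^2$, which are independent. Now (2) follows from Lemma 1.3, and Lemma 2.1 is proved.

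From now on we regard $P$ as a subgroup of $\widehat G$.

**Lemma 2.2.** *Let $u=(q_1,\dots,q_4)\in U$ have transcendence degree $8$ over $\mathbf Q$.*

(1) *$\rho_u$ is injective.*

(2) *If $g\in\widehat G\setminus P$, then $\rho_u(g)$ maps no zero of $q_1$ to a zero of $q_1$.*

*Proof.* Let $u_0\in U$ be the quadruple whose $i$-th form has a double zero at $z_i$. By Lemma 1.1 (2), $\rho_{u_0}(s_{ij})$ is the involution fixing $z_i$ and $z_j$. So $\rho_{u_0}$ is the isomorphism of Lemma 2.1, and both (1) and (2) hold at $u_0$.

For a fixed $g$, the condition $\rho_u(g)=1$ defines a closed subset of $U$ over $\mathbf Q$. So does the condition that $q_1$ and its transform by $\rho_u(g)$ have a common zero. For $g\ne1$, respectively $g\notin P$, this subset misses $u_0$. It is therefore proper, and contains no point of transcendence degree $8$. Lemma 2.2 follows.

## §3. Bertini involutions and Halphen pencils

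In this section $B$ is any irreducible sextic with ten nodes. We identify $C$ with $\mathbf P^1$ by a parametrization $f$. Let $q_i$ be the form whose zeros are the two points of $C\cap E_i$. The contents of this section are classical [Co1].

**Lemma 3.1.** *The Bertini involution of the eight nodes other than $p_i,p_j$ lifts to an automorphism $\beta_{ij}$ of $S$, and $\rho(\beta_{ij})=s(q_i,q_j)$.*

*Proof.* Let $Z$ be the blowing-up of these eight nodes. The proper transform $B'$ of $B$ is an irreducible member of $|-2K_Z|$, and $K_Z^2=1$. So $Z$ is a weak del Pezzo surface of degree one. The system $|-2K_Z|$ contracts the $(-2)$-curves and presents the resulting surface as a double covering of a quadric cone. The Bertini involution is the covering involution, and it is regular on $Z$ [D, §8.3, §8.8].

An irreducible member of $|-2K_Z|$ misses the $(-2)$-curves and is the inverse image of a smooth conic. So it is stable under the involution, with rational quotient.

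In particular, $B'$ is given locally by $w^2=h(v)$, and the involution is $w\mapsto-w$. At each of the nodes $p_i,p_j$ of $B'$, the function $h$ has a double zero. So the involution fixes the node and interchanges its two branches. It therefore lifts to $S$, and its restriction to $C$ is $s(q_i,q_j)$ by Lemma 1.1 (2). Lemma 3.1 is proved.

Let $Y_i$ be the blowing-up of the nine nodes other than $p_i$. Let $B_i\subset Y_i$ be the proper transform of $B$. It is a rational curve with one node.

**Lemma 3.2.** (1) *$B_i$ is a fibre of a relatively minimal elliptic fibration $\psi_i:Y_i\to\mathbf P^1$. This fibration has exactly one multiple fibre, of multiplicity two.*

(2) *$(\beta_{ij}\beta_{ik}\beta_{il})^2=1$ for all $j,k,l\ne i$.*

*Proof.* We have $B_i\in|-2K_{Y_i}|$ and $K_{Y_i}^2=0$. A cubic through the nine points gives a member $A$ of $|-K_{Y_i}|$. Since $A.B_i=0$ and $B_i\not\subset A$, the divisors $B_i$ and $2A$ are disjoint, and they span a base point free pencil.

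Its fibres are connected because $B_i$ is irreducible and reduced. They have genus one, and $K_{Y_i}$ is numerically trivial on their components. If $m_\nu$ are the multiplicities of the multiple fibres, the canonical bundle formula gives $\sum(1-1/m_\nu)=1/2$. This proves (1).

The image in $Z$ of a general fibre of $\psi_i$ is an irreducible member of $|-2K_Z|$. So $\beta_{ij}$ preserves this fibre and has rational quotient on it. In the group law of the fibre it acts as $x\mapsto a-x$ for some $a$. A product of three such maps has the same form. This gives (2), and Lemma 3.2 is proved.

**Definition 3.3.** Choose a coordinate $x$ on $\mathbf P^1$, defined over an algebraic extension of $\mathbf Q(q_1)$, in which the zeros of $q_1$ are $0$ and $\infty$. For $2\le j\le10$, let $c_j\in\mathbf C^*$ be the product of the two zeros of $q_j$. By Lemma 3.1,
$$\rho(\beta_{1j}):x\longmapsto c_j/x.\tag{3.3.1}$$

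The map $\sum n_a(a)\mapsto\prod a^{n_a}$ identifies $\operatorname{Pic}^0B_1$ with $\mathbf C^*$. So restriction to $B_1$ gives a homomorphism
$$\chi:K_{Y_1}^{\perp}\longrightarrow\mathbf C^*,\qquad\chi(E_j-E_2)=c_j/c_2 .\tag{3.3.2}$$

## §4. The nodes of a generic sextic

From now on $B$ is generic, and $f$ is a parametrization as in the Introduction. For a collection of points of projective spaces, $\operatorname{td}(\cdots)$ denotes the transcendence degree over $\mathbf Q$ of the field generated by their ratios of coordinates. Thus $\operatorname{td}(f)=20$.

We use the classical fact that the monodromy group of the nodes, in the family of rational nodal plane curves of a given degree, is the full symmetric group (see [Hr]). It has the following consequence.

$(*)$ *Every permutation of $q_1,\dots,q_{10}$ is induced by an automorphism of the field $\mathbf C$ which fixes $f$.*

**Lemma 4.1.** (1) $\operatorname{td}(q_1,\dots,q_4)=8$.

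(2) $\operatorname{td}(q_1,\dots,q_{10})\ge12$.

*Proof.* (1) Let $\Gamma$ be the nodal curve of arithmetic genus four obtained from $\mathbf P^1$ by identifying the two zeros of each $q_i$, $i\le4$. The map $f$ factors through $\Gamma$. It is given by a line bundle of degree six on $\Gamma$ and three independent sections.

By Riemann–Roch such a bundle has exactly three independent sections, unless it is $\omega_\Gamma$, which has four. So for given $q_1,\dots,q_4$, the possible maps $f$ form a family of dimension at most $\max(4+8,\,11)=12$. Hence $\operatorname{td}(q_1,\dots,q_4)\ge20-12$. The opposite inequality is clear.

(2) The ten forms determine $B$ as an abstract curve. We have $\mathcal O_B(3)\cong\omega_B$, which leaves finitely many possibilities for $\mathcal O_B(1)$. Also $h^0(\mathcal O_B(1))=3$. So the possible maps $f$ form a family of dimension at most $8$. Lemma 4.1 follows.

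No four nodes of $B$ are collinear, so some four of them are in general position. Move these four to the standard frame of $\mathbf P^2$, and let $\xi\in(\mathbf P^2)^{10}$ be the resulting configuration of the ten nodes.

**Lemma 4.2.** *Let $k_0\subset\mathbf C$ be the algebraic closure of $\mathbf Q(c_3/c_2,\dots,c_{10}/c_2)$. Then $\xi$ has transcendence degree at most one over $k_0$.*

*Proof.* Let $J\to\mathbf P^1$ be the Jacobian fibration of $\psi_1$. It is a rational elliptic surface with a section, and the fibre $J_b$ corresponding to $B_1$ has type $I_1$ [CoD, Ch. V].

**Claim (1).** The surface $J$ and its fibration are defined over $k_0$.

Every section of $J$ comes from a divisor of degree zero on the generic fibre of $\psi_1$, because the Brauer group of $\mathbf C(\mathbf P^1)$ is zero. The classes $E_j-E_2$ and the class of a fibre span $K_{Y_1}^\perp\otimes\mathbf Q$. So the $E_j-E_2$ generate a subgroup of finite index in the Mordell–Weil group of $J$.

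Near $b$, the smooth part of $J\to\mathbf P^1$ is the relative $\operatorname{Pic}^0$ of $\psi_1$. So the specialization of sections to $J_b$ is given by $\chi$. By (3.3.2), every section specializes into $k_0^*$. Vertical divisors restrict trivially to $J_b$. Hence the restriction map $K_J^\perp\to\operatorname{Pic}^0J_b=\mathbf C^*$ takes its values in $k_0^*$.

Now $J$ is the blowing-up of $\mathbf P^2$ at nine smooth points, possibly infinitely near, of the nodal cubic which is the image of $J_b$. Take this cubic over $\mathbf Q$, and identify its smooth part with $\mathbf C^*$, with a flex as origin. Let $x_1,\dots,x_9\in\mathbf C^*$ be the nine points. The numbers $x_\mu/x_\nu$ and $x_1x_2x_3$ are values of the restriction map. So all $x_\mu$ lie in $k_0$. The fibration is given by $|-K_J|$, and Claim (1) follows.

Let $t\in\mathbf P^1(\mathbf C)$ be the point under the double fibre of $\psi_1$, in this model over $k_0$. Since $J$ is rational, its Tate–Shafarevich group is zero, and a torsor under $J$ is determined by its local invariants [CoD, Ch. V, §§4, 6]. The local group at $t$ has finite 2-torsion. So only finitely many torsors have a double fibre over $t$ as their only multiple fibre. Hence the isomorphism class of $Y_1$ has a finite orbit under $\operatorname{Aut}(\mathbf C/k_0(t))$.

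A given surface has at most countably many birational morphisms onto $\mathbf P^2$, up to projective transformations. Also $|-2K_{Y_1}|$ has only finitely many singular members. So the orbit of $\xi$ under $\operatorname{Aut}(\mathbf C/k_0(t))$ is countable. Therefore $\xi$ is algebraic over $k_0(t)$, and Lemma 4.2 is proved.

Write $\sigma_j:=s(q_1,q_j)=\rho(\beta_{1j})$.

**Lemma 4.3.** *We have $\operatorname{td}(q_1,\sigma_2,\dots,\sigma_{10})=11$. In particular, $c_2,\dots,c_{10}$ are algebraically independent over $\mathbf Q$, and $\operatorname{Ker}\chi\subset\mathbf Q K_{Y_1}$.*

*Proof.* Let $k_1$ be the algebraic closure of the field generated by $q_1,\sigma_2,\dots,\sigma_{10}$. By (3.3.1) it is also the algebraic closure of $\mathbf Q(q_1,c_2,\dots,c_{10})$. So it contains $k_0$ and has transcendence degree at most $2+9$.

The sextic $B$ is determined by its nodes. So it is determined by $\xi$ and an element of $PGL_3$. Given $B$, the map $f$ is determined up to finitely many choices by $q_1$ and $\sigma_2$, since the stabilizer of this pair in $PGL_2$ is finite. By Lemma 4.2, $f$ has transcendence degree at most $1+8$ over $k_1$. So $k_1$ has transcendence degree at least $11$.

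The independence of the $c_j$ follows. By (3.3.2), the image of $\chi$ then has rank at least eight. The group $K_{Y_1}^\perp$ has rank nine, and the class $-2K_{Y_1}$ of a fibre lies in the kernel. Lemma 4.3 follows.

**Lemma 4.4.** *Let $k\subset\mathbf C$ be the algebraic closure of $\mathbf Q(q_1,\dots,q_4)$. Then $c_5,c_6,c_7,c_8$ are algebraically independent over $k$.*

*Proof.* By Lemmas 4.1 (2) and 4.3, some $q_j$ is transcendental over $k_1$. The automorphisms in $(*)$ which fix $q_1$ preserve $k_1$. So $q_2$ is transcendental over $k_1$. Since $\sigma_2,\sigma_3,\sigma_4$ are defined over $k$, we obtain
$$\operatorname{td}(q_1,\dots,q_4,\sigma_5,\dots,\sigma_{10})\ge12 .$$

By Lemma 4.1 (1), the field $k(c_5,\dots,c_{10})$ has transcendence degree at least four over $k$. So some four of $\sigma_5,\dots,\sigma_{10}$ have transcendence degree four over $k$. By $(*)$, applied to the permutations of $5,\dots,10$, the same is true of any four. Lemma 4.4 is proved.

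## §5. Proofs of Theorems 1 and 3 and Corollary 2

We begin with Theorem 1. By Lemma 3.2 (2), there is a surjection $\widehat H\to H$ sending $s_{ij}$ to $\beta_{ij}$. Let
$$\widehat\rho:\widehat H\longrightarrow H\xrightarrow{\ \rho\ }PGL_2(\mathbf C)$$
be the composite. It suffices to show that $\widehat\rho$ is injective. Indeed, (3) then holds and $H\cong\widehat H$, so that (1) and (2) follow from Lemmas 1.3 and 2.1.

By Lemma 3.1, the restriction of $\widehat\rho$ to $\widehat G$ is $\rho_u$ with $u=(q_1,\dots,q_4)$. It is injective by Lemmas 4.1 (1) and 2.2 (1). The rest is the familiar leading term argument for amalgams, of the same kind as Baumslag's lemma [Ba].

Let $T=\langle t_5,\dots,t_8\rangle\cong\mathbf Z^4$. The group $\widehat H$ is generated by $\widehat G$ and $T$, and $P$ normalizes $T$. Let $w\in\widehat H\setminus\widehat G$, and write
$$w=g_0\,\tau_1\,g_1\,\tau_2\cdots\tau_n\,g_n,\qquad g_i\in\widehat G,\quad\tau_i\in T,$$
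with $n\ge1$ minimal. Then each $\tau_i\ne1$. Also $g_i\notin P$ for $0<i<n$, since otherwise $g_i$ could be moved past $\tau_{i+1}$ and $n$ could be lowered.

Use the coordinate $x$ of Definition 3.3, and represent $\widehat\rho(g_i)$ by a matrix $A_i\in SL_2(k)$. For $0<i<n$, Lemma 2.2 (2) says that $A_i$ maps neither of the points $0,\infty$ to $0$ or to $\infty$. So *all four entries of $A_i$ are non-zero.*

By (3.3.1), $\widehat\rho(t_j)$ is multiplication by $c_j/c_2$. Choose $y_j$ with $y_j^2=c_j/c_2$ for $5\le j\le8$. Since $c_2\in k$, Lemma 4.4 shows that the $y_j$ are algebraically independent over $k$. The element $\widehat\rho(\tau_i)$ is represented by
$$D_i=\operatorname{diag}(y^{m_i},y^{-m_i}),$$
where $y^{m_i}$ is a Laurent monomial with exponent $0\ne m_i\in\mathbf Z^4$.

Suppose that $\widehat\rho(w)=1$. Then
$$A_0D_1A_1\cdots D_nA_n=\pm I$$
is an identity of Laurent polynomials over $k$. Choose $a\in\mathbf Z^4$ such that $d_i:=a\cdot m_i\ne0$ for all $i$, and substitute $y_j=v^{a_j}$, where $v$ is a variable. The coefficient of $v^{|d_1|+\dots+|d_n|}$ on the left is
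$$A_0\,e_1\,A_1\,e_2\cdots e_n\,A_n ,$$
where $e_i=\operatorname{diag}(1,0)$ if $d_i>0$, and $e_i=\operatorname{diag}(0,1)$ if $d_i<0$.

The matrix $e_1A_1e_2\cdots A_{n-1}e_n$ is an elementary matrix unit multiplied by one entry of each of $A_1,\dots,A_{n-1}$. So it is non-zero. As $A_0$ and $A_n$ are invertible, the coefficient is non-zero. This is a contradiction, because $\sum|d_i|>0$. Theorem 1 is proved.

We turn to Corollary 2. Under the isomorphism $G\cong\Lambda$, the involutions $\beta_{12},\beta_{13},\beta_{23}$ become the half-turns about the sides of the ideal triangle $z_1z_2z_3$. They preserve the plane of this triangle, and act on it as the reflections in its sides. These reflections generate $\mathbf Z/2*\mathbf Z/2*\mathbf Z/2$. So the three half-turns satisfy no further relation, and Corollary 2 follows from Theorem 1 (3).

Finally we prove Theorem 3. Put $F_i=E_i-K_S$, which is the pull-back of $-K_{Y_i}$. We have
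$$F_i^2=0,\qquad F_i.F_j=1\quad(i\ne j),\qquad F_i.K_S=0 .$$
So $L$ has signature $(1,3)$. The rays of $F_1,\dots,F_4$ are the vertices of a regular ideal tetrahedron in the hyperbolic space of $L\otimes\mathbf R$.

**Claim (2).** For $i,j\le4$, the involution $\beta_{ij}$ preserves $L$ and acts as the half-turn about the edge $F_iF_j$.

Let $Z$ be as in Lemma 3.1. A $(-2)$-curve on $Z$ would be disjoint from $B'$. Its pull-back to $Y_i$ would be a class of square $-2$ restricting trivially to $B_i$. This contradicts Lemma 4.3, applied with $i$ in place of $1$.

So $Z$ is a del Pezzo surface, and the Bertini involution acts as $-1$ on $K_Z^\perp$ [D, §8.8]. Thus $\beta_{ij}$ fixes $E_i,E_j,K_S$ and acts as $-1$ on their orthogonal complement. This complement contains the orthogonal complement of $F_i,F_j$ in $L$. Claim (2) follows.

Let $\Gamma_L\subset\operatorname{Aut}S$ be the stabilizer of $L$. The group $\operatorname{Aut}S$ acts faithfully on $\operatorname{Pic}S$, and $L^\perp$ is negative definite. So $\Gamma_L$ acts on the hyperbolic space of $L\otimes\mathbf R$ discretely and with finite kernel. By Claim (2) and Lemma 2.1, its subgroup $G$ has finite covolume. Hence $G$ has finite index in $\Gamma_L$.

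The normal subgroup $N=\Gamma_L\cap\operatorname{Ker}\rho$ meets $G$ trivially by Theorem 1, so it is finite. A lattice in the isometry group of $\mathbf H^3$ has no non-trivial finite normal subgroup. Therefore every $g\in N$ acts trivially on $L$.

Such a $g$ fixes $F_1$ and $K_S$, so it preserves $E_1$ and descends to $Y_1$. There it fixes $B_1$ pointwise, so $\chi\circ g^*=\chi$. Let $D\in\operatorname{Pic}S$ be orthogonal to $L$ and to $K_S$. Then $D$ is orthogonal to $E_1$ and lies in $K_{Y_1}^\perp$. By Lemma 4.3, $g^*D-D$ is a multiple of $F_1$. It is also orthogonal to $F_2$, so it is zero.

Thus $g$ acts trivially on $L$, on $K_S$ and on their orthogonal complement. It acts trivially on $\operatorname{Pic}S$, and so $g=1$. Theorem 3 is proved.
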